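\documentclass[a4paper,oneside]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newtheorem*{boot}{Bootstrap Assumption}

\let\epsilon\varepsilon
\let\phi\varphi
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\uin}{u^{\mathrm{in}}}
\newcommand{\am}{{|\alpha|}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

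\title[Weighted analyticity in molecular dynamics]{Weighted analyticity in time-dependent Hartree-Fock and Ehrenfest dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the analytic regularity known for stationary states of molecules is produced instantly by the dynamics. We consider the time-dependent Hartree-Fock equations, or the full $N$-electron Schr\"odinger equation, coupled to Newton's equations for any number of point nuclei. The initial state is only required to have finite energy and to decay exponentially. At every positive time, the Hartree-Fock orbitals and the exact electron density satisfy weighted analytic estimates up to the moving nuclei, as well as Kato's cusp conditions. Near a nucleus $R_k(t)$ the orbitals have the form $u^{(1)}+|x-R_k(t)|u^{(2)}$, with $u^{(1)}$ and $u^{(2)}$ real analytic. In time, the orbitals, the density and the nuclear trajectories are of Gevrey class $2$, and for the orbitals this index is optimal.

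As a consequence, piecewise polynomials approximate the orbitals and the density near the nuclei at an exponential rate, jointly in space and time.
\end{abstract}
\maketitle

\section{Introduction}

Simulations of molecules out of equilibrium commonly treat the electrons quantum mechanically and the nuclei as classical point charges. The electrons obey the Schr\"odinger equation or a nonlinear approximation of it, such as the time-dependent Hartree-Fock equations, and the nuclei move in the field of the electron density. This is known as Ehrenfest dynamics. The accuracy that a discretization of it can reach depends on the regularity of the solution, in particular at the nuclei.

For stationary states this regularity is well understood. Eigenfunctions and their densities have cusps at the nuclei \cite{Kato,Steiner}, and the density is real analytic elsewhere \cite{FHHS04,Jecko}. The growth of its derivatives near a nucleus is estimated in \cite{FS}, and the analytic structure of the cusp of the wave function is found in \cite{FHHS09}. Maday and Marcati \cite{MM} proved weighted analytic estimates for Hartree-Fock eigenfunctions. These are the estimates behind the exponential convergence of several numerical methods, and they are our starting point.

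In this paper, we prove that such estimates do not depend on stationarity. They hold, at all positive times, for every solution of the coupled nonlinear dynamics whose initial state has finite energy and decays exponentially. The initial state need not be small or smooth, and it need not satisfy any condition at the nuclei.

Much less has been known about the evolution problem. Global $H^2$ solutions of the time-dependent Hartree-Fock equations with Newtonian nuclei, with $C^2$ trajectories, were constructed by Canc\`es and Le Bris \cite{CL}; a Kohn-Sham model is treated in \cite{BCM}. Higher regularity meets a real obstruction: because of the cusps, Taylor expansions at the initial time break down \cite{YB,FLLS}, which is a well known difficulty in time-dependent density functional theory. The recent work \cite{LLO} on that theory allows Coulomb repulsion, in a class of states whose densities are real analytic and so have no nuclear cusps. On the other hand, it is classical that the Schr\"odinger flow converts exponential decay into analyticity when the coefficients are analytic \cite{HS,HK,RZ}, and this is also known for the Hartree equation without nuclei \cite{Sasaki}. Those results do not apply to a molecule, where the potential is singular at several points, the points move, and their motion is driven by a singular integral of the solution. To our knowledge, even the $C^\infty$ regularity of the nuclear trajectories is new.

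Our proof uses three ideas from earlier work. The generator of the pseudoconformal transformations was used to obtain regularity in time by Hayashi and Kato \cite{HK}. Changes of variables that freeze Coulomb singularities are due to Hunziker \cite{Hunziker}, and were applied to the stationary density by Jecko \cite{Jecko}. Reading regularity from the dependence on artificial parameters is a device familiar from parabolic equations \cite{Angenent}. The difficulty in combining them is that a pseudoconformal transformation displaces the nuclei, and putting them back perturbs the Laplacian by a second order operator. Local smoothing recovers only one of these two derivatives. We recover the other one from a second Schr\"odinger equation, which the transformed solution satisfies with respect to the parameter of the transformation, and which we use as an elliptic equation. The same equation controls the forces on the nuclei and gives analyticity in space.

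We first describe some consequences of our estimates and fix the notation. The equations are introduced in Section \ref{sec:eq}. Section \ref{sec:main} contains the main results, Theorems \ref{thm:main} and \ref{thm:structure}, and their proofs. The norms and the linear estimates used there are collected in Appendix \ref{app}.

\subsection{Consequences for approximation and for the density}
At each positive time, the orbitals and the density belong locally to the weighted analytic classes for which exponentially convergent approximations by tensor formats \cite{MRS} and by neural networks \cite{MOPS} are known. For piecewise polynomials on geometric meshes that follow the nuclei, we obtain a space-time result in Corollary \ref{cor:hp}. These statements concern approximability; we do not analyze the stability of a particular scheme. They cover initial states given in a Gaussian basis, kicked ground states, and states produced by sudden ionization. A further consequence is that, at any positive time, the exact electron density is determined everywhere by its values on an arbitrarily small open set.

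\subsection{Notation}
Points of $\bR^{3d}$ are written $x=(x_1,\dots,x_d)$, with $x_j\in\bR^3$, and $\hat x_j$ stands for all variables but $x_j$. The norm of $L^2(\bR^{3d})$ is $\|\cdot\|$, also for vector valued functions. We write $B_\varrho(x)$ for balls, $B_\varrho=B_\varrho(0)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $L^pE=L^p(0,T;E)$. We set
\[
J=x+it\nabla=e^{i|x|^2/2t}\,(it\nabla)\,e^{-i|x|^2/2t},\qquad J_j=x_j+it\nabla_j,\qquad J^2=J\cdot J.
\]
The components of $J$ are symmetric and commute. For $\gamma\in\{1/2,1\}$, let
\[
\omega_\gamma(w)=\sum_{j}\sup_{\xi\in\bR^3}\big\||x_j-\xi|^{-\gamma}w\big\|+\sum_{j<j'}\big\||x_j-x_{j'}|^{-\gamma}w\big\|.
\]
Hardy's inequality, applied to $w$ and to $e^{-i|x|^2/2t}w$, gives
\begin{equation}\label{eq:hardy}
\omega_1(w)\le C\|\nabla w\|,\qquad t\,\omega_1(w)\le C\|Jw\|.
\end{equation}
Finally, let $\Gamma_j=(1-\Delta_j)^{1/4}\langle x_j\rangle^{-1}$ and
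\[
\|w\|_\cB=\|w\|+\omega_{1/2}(w),\qquad
\|w\|_\cX=\|w\|_{L^\infty L^2}+\|w\|_{L^4\cB}+\sum_j\|\Gamma_jw\|_{L^2L^2}.
\]
The norm dual to that of $\cB$ is denoted by $\|\cdot\|_{\cB^*}$.

\section{The equations of Ehrenfest dynamics}\label{sec:eq}

Consider $N$ electrons, and $N_n$ nuclei with charges $Z_k>0$ and positions $R_k(t)\in\bR^3$. Let $g(x)=1/|x|$ and $V_R(x)=-\sum_kZ_k\,g(x-R_k)$. The electronic state $u(t)$ is a function on $\bR^{3d}$ which solves
\begin{equation}\label{eq:el}
i\partial_tu=-\tfrac12\Delta u+G(R,u),\qquad u(0)=\uin,
\end{equation}
in one of the following two models.
\begin{itemize}
\item[(HF)] \emph{Hartree-Fock.} Here $d=1$, $u=(\phi_1,\dots,\phi_N)$ with $\phi_\iota(t,x)\in\mathbb C^2$, and
\[
G(R,u)_\iota=V_R\phi_\iota+\sum_{\kappa=1}^N\big(U_{\kappa\kappa}\phi_\iota-U_{\kappa\iota}\phi_\kappa\big),\qquad U_{\kappa\iota}=g\star(\phi_\kappa^*\phi_\iota).
\]
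\item[(S)] \emph{Schr\"odinger.} Here $d=N$, $u$ takes values in $(\mathbb C^2)^{\otimes N}$, and
\[
G(R,u)=\Big(\sum_jV_R(x_j)+\sum_{j<j'}g(x_j-x_{j'})\Big)u.
\]
\end{itemize}
Orthonormality and antisymmetry play no role below. The density is $\rho=\sum_{j=1}^d\rho_j$, where $\rho_j(t,x_j)=\int|u|^2\,d\hat x_j$; in (HF) this means $\rho=|u|^2$. The nuclei have masses $M_k$ and solve
\begin{equation}\label{eq:newton}
\ddot R_k=\frac{F_k(R,u)}{M_k}+\gamma_k(t),\qquad
F_k=-Z_k\int_{\bR^3}\rho(x)\nabla g(x-R_k)\,dx+\sum_{k'\ne k}Z_kZ_{k'}\frac{R_k-R_{k'}}{|R_k-R_{k'}|^3},
\end{equation}
with given initial velocities and distinct initial positions. We fix an arbitrary $T>0$ and assume that, for some $a_0,A_0>0$,
\begin{equation}\label{eq:hyp}
\uin\in H^1,\qquad e^{a_0|x|}\uin\in L^2,\qquad \sup_{[0,T]}|\partial_t^n\gamma_k|\le A_0^{n+1}n!^2\quad\text{for all }n\in\bN_0.
\end{equation}
Either all masses are finite, or all are infinite. In the second case the trajectories are prescribed, and we assume that they do not meet in $[0,T]$; this includes clamped nuclei. An isolated molecule has $\gamma_k=0$. A spatially uniform electric field of Gevrey class $2$ in time is reduced to terms $\gamma_k$ by passing to the frame of a free electron in that field.

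A \emph{finite energy solution} is a pair $u\in C([0,T];L^2)\cap L^\infty H^1$, $R\in W^{2,\infty}(0,T)$, with distinct nuclei at all times, which solves \eqref{eq:el} and \eqref{eq:newton} in the sense of distributions. By \eqref{eq:hardy}, $G(R,u)\in L^\infty L^2$ and the forces are bounded.

\section{Weighted analyticity of solutions}\label{sec:main}

Given a solution, choose $D\in(0,1]$ such that the nuclei stay at mutual distance at least $8D$ in $[0,T]$. We define a weight and a time derivative that follow the nuclei:
\[
r(t,x)=\min\Big(D,\ \min_k|x-R_k(t)|\Big),\qquad
\cD=\begin{cases}\partial_t+\dot R_k(t)\cdot\nabla&\text{if }|x-R_k(t)|<D,\\ \partial_t&\text{if }r(t,x)=D.\end{cases}
\]

\begin{theorem}\label{thm:main}
Assume \eqref{eq:hyp}. Then \eqref{eq:el}--\eqref{eq:newton} has a unique finite energy solution on $[0,T]$. Let $f=u$ or $f=\rho$ in model \textup{(HF)}, and $f=\rho$ in model \textup{(S)}. For all $\eta\in(0,1)$, $t_0\in(0,T)$ and $L_0>0$ there exists $A>0$ such that
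\begin{align}
|\partial_t^nR_k(t)|&\le A^{n+1}n!^2,\label{eq:R}\\
|\cD^n\partial_x^\alpha f(t,x)|&\le r(t,x)^{\min(\eta-\am,0)}A^{n+\am+1}\,n!^2\,\am!\label{eq:main}
\end{align}
for all $n\in\bN_0$, $\alpha\in\bN_0^3$, $t\in[t_0,T]$, and $|x|\le L_0$ with $r(t,x)>0$. Moreover, for every $t\in(0,T]$ the function $f(t,\cdot)$ is continuous, and its mean $\bar f_k(t,\varrho)$ over the sphere $\partial B_\varrho(R_k(t))$ satisfies the cusp condition
\begin{equation}\label{eq:cusp}
\lim_{\varrho\to0}\partial_\varrho\bar f_k(t,\varrho)=-\sigma Z_k\,f(t,R_k(t)),
\end{equation}
where $\sigma=1$ for $f=u$ and $\sigma=2$ for $f=\rho$.
\end{theorem}

For the Hartree-Fock orbitals the singularity can be described completely.

\begin{theorem}\label{thm:structure}
In model \textup{(HF)}, assume \eqref{eq:hyp}. For every $t\in(0,T]$ and every $k$ there exist functions $u^{(1)},u^{(2)}$, real analytic in a neighborhood of $R_k(t)$, such that in that neighborhood
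\[
u(t,x)=u^{(1)}(x)+|x-R_k(t)|\,u^{(2)}(x).
\]
\end{theorem}

\begin{corollary}\label{cor:hp}
Let $f$ and $t_0$ be as in Theorem \ref{thm:main}, and let $\Omega=(-D/2,D/2)^3$. There exist $C,b>0$ such that, for every $p\in\bN$, the function $f(t,R_k(t)+\xi)$ is approximated uniformly on $[t_0,T]\times\Omega$, with error at most $Ce^{-bp}$, by a piecewise polynomial with at most $Cp^6$ coefficients. At a fixed time, $Cp^4$ coefficients suffice.
\end{corollary}

The Gevrey index cannot be lowered, and decay faster than every power is not enough.

\begin{proposition}\label{prop:sharp}
Let $N=1$, let the nuclei be clamped, and let $T>1$.
\begin{enumerate}
\item There exists $\uin$ satisfying \eqref{eq:hyp} for which \eqref{eq:main}, with $f=u$, becomes false if $n!^2$ is replaced by $n!^{\varsigma}$ with any $\varsigma<2$.
\item There exists $\uin\in H^2$, with $|x|^n\uin\in L^2$ for all $n$, such that $u(1,\cdot)$ is not analytic on the complement of the nuclei.
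\end{enumerate}
\end{proposition}

\begin{remark}
Exponentially decaying eigenfunctions give solutions with clamped nuclei. For them, Theorem \ref{thm:main} contains the Coulomb case of the estimates at the nuclei of \cite{MM}, and the analyticity of the density of \cite{FHHS04}. Unlike \cite{MM}, we only consider the Coulomb potential in three dimensions. Our constants depend on $N$ and $T$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:main}}

Until the last two steps of the proof we work with a regularized system. We replace $g$ by $(|x|^2+\delta^2)^{-1/2}$, $0<\delta\le1$, and leave the repulsion between the nuclei unchanged. We also replace $\uin$ by functions in $C_c^\infty$ that converge to it in $H^1$ as $\delta\to0$, with $\|e^{a_0|x|}\uin\|$ bounded. We omit $\delta$ from the notation. \emph{All constants are independent of $\delta$.}

All derivatives of $g$ are now bounded. Picard iteration gives a solution, smooth in $t$ with values in the Schwartz space, which continues as long as the nuclei stay apart and have bounded velocities. The norm $\|u\|$ is conserved. The electronic energy is the sum of $\frac12\|\nabla u\|^2+\int\rho V_R$ and of the nonnegative repulsion between the electrons, so it is at least $\frac14\|\nabla u\|^2-C$. For finite masses, the derivative of the total energy is $\sum_kM_k\gamma_k\cdot\dot R_k$. For prescribed trajectories, the derivative of the electronic energy is at most $C\|\nabla u\|^2$, by \eqref{eq:hardy}. Also, $\frac d{dt}\|xu\|^2\le2\|xu\|\|\nabla u\|$, because $u^*G(R,u)$ is real at every point. By Gronwall's lemma the solution exists on $[0,T]$, and
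\begin{equation}\label{eq:energy}
\|u\|_{H^1}+\|xu\|+|R|+|\dot R|+\max_{k\ne k'}|R_k-R_{k'}|^{-1}\le C.
\end{equation}
In particular $\|Ju\|\le C$ and $\|u\|_\cX\le C$. We fix any $D\le1$ such that the nuclei stay at mutual distance at least $7D$, and $L\ge L_0+1$ such that they stay in $B_{L-4}$.

For $s\le0$, let
\[
\mu=\frac1{1-st},\qquad\tau=\mu t\in[0,T],\qquad \tilde w(s,t,x)=\mu^{3d/2}e^{-is\mu|x|^2/2}\,w(\tau,\mu x).
\]
This is the pseudoconformal transformation of $w$. We have $\partial_s\tau=\tau^2$ and $\partial_t\tau=\mu^2$. Writing $G=G(R,u)$, direct differentiation gives $J\tilde w=\widetilde{Jw}$ and
\[
\big(i\partial_t+\tfrac12\Delta\big)\tilde u=\mu^2\tilde G,\qquad
\partial_s\tilde u=\big(t^2\partial_t+t\,x\cdot\nabla+\tfrac{3d}2t-\tfrac i2|x|^2\big)\tilde u.
\]
Eliminating $\partial_t\tilde u$, we find a second Schr\"odinger equation,
\begin{equation}\label{eq:second}
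i\partial_s\tilde u=\tfrac12J^2\tilde u+\tau^2\tilde G.
\end{equation}

Next, we bring the singularities back to their positions at $s=0$. Fix real functions $\zeta\in C_c^\infty(B_{2L})$, with $\zeta=1$ on $B_L$, and $\chi\in C_c^\infty(B_{4D})$, with $\chi(0)=1$. Let $q_k=R_k(\tau)-R_k(t)$ and $P_k=\dot R_k(\tau)$. With a second real parameter $z$, define for $y\in\bR^3$
\[
X(y)=y-st\,\zeta(y)y+(1-st)\Big(\sum_k\chi(y-R_k(t))\,q_k+z\,\theta(y)\Big).
\]
We use this map in two settings.
\begin{itemize}
\item[(I)] $\theta=0$. Norms include the supremum over $t\in(0,T]$, unless another norm in time is indicated.
\item[(II)] The time $t\in[t_0,T]$ is fixed, and $\theta\in C_c^\infty(B_L;\bR^3)$ vanishes at all $R_k(t)$ and has $C^1$ norm bounded by a fixed constant. Constants may depend on $t_0$, but not on $t$ or $\theta$.
\end{itemize}
For small $s$ and $z$, $X$ is a diffeomorphism, and
\begin{equation}\label{eq:muX}
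\mu X(y)=y+\sum_k\chi(y-R_k(t))q_k+z\theta(y)\quad\text{on }B_L,\qquad \mu X(R_k(t))=R_k(\tau).
\end{equation}
We let $X$ act on each variable $y_j$ of $y\in\bR^{3d}$. We denote by $Q$ the inverse transpose of its Jacobian matrix $X'$, in $\bR^3$ or in $\bR^{3d}$, and set $\fj=\prod_j\det X'(y_j)$. The functions to be estimated are
\[
v=\tilde u\circ X,\qquad\cG=\mu^2\,\tilde G\circ X.
\]
At $s=z=0$ they are equal to $u$ and $G$.

Only Taylor coefficients at $s=z=0$ will matter. Let $h(s,z)$ take values in a normed space $E$, and let $h_{n,l}$ be its coefficient of $s^nz^l$. For $m\in\bN$ and $0<\epsilon\le1/4$, define
\begin{equation}\label{eq:norms}
\sw_{n,l}=\epsilon^{n+l}\frac{n!\,l!^2}{(n+l)!^2},\qquad\lambda_{n,l}=\frac{n+l+1}{\epsilon^{1/2}},\qquad
[h]_{E,p}=\sum_{n,l}\sw_{n,l}\,\lambda_{n,l}^{-p}\,\|h_{n,l}\|_E.
\end{equation}
The sum runs over $n+l\le m$ if $p=0$, and over $n+l\le m-1$ if $p=1,2$. We omit $p$ when it is $0$, and $E$ when it is $L^2$ or is clear from the context. The rules for these norms are in Lemma \ref{lem:rules}. In particular $[\,\cdot\,]$ is submultiplicative, so small elements may be inserted in convergent power series. Constants are independent of $m$ and $\epsilon$.

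\begin{boot}
Let $\beta=\sum_k[P_k-\dot R_k]_{L^\infty(0,T)}$. Let $\nu=[v-u]_\cX$ in setting \textup{(I)}, and $\nu=[v-u]_{L^2}$ in setting \textup{(II)}. We assume that $\beta\le1$ and $\nu\le1$.
\end{boot}

In Lemmas \ref{lem:X} to \ref{lem:nu} this assumption is in force, and $\epsilon$ is smaller than a constant $\epsilon_0$ that does not depend on $m$ or $\delta$. We estimate in turn the change of variables, the Coulomb terms, the function $Jv$, the nuclear velocities, and $v$ itself.

\begin{lemma}[Bounds on the change of variables]\label{lem:X}
In the norm of $C^3(\bR^3)$ in setting \textup{(I)}, and of $C^1(\bR^3)$ in setting \textup{(II)},
\[
[t^{-1}(X-y)]\le C\epsilon,\qquad[t^{-1}\partial_sX]+[\partial_zX]\le C.
\]
In setting \textup{(I)}, also $[\partial_tX]\le C(\epsilon+\beta)$. In both settings, for $y,y'\in\bR^3$,
\begin{equation}\label{eq:kernel}
g(\mu X(y)-\mu X(y'))=g(y-y')(1+h),\qquad(\nabla g)(\mu X(y)-\mu X(y'))=g(y-y')^2h',
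\end{equation}
with $[h]\le C\epsilon$ and $[h']\le C$ in $L^\infty(\bR^6)$.
\end{lemma}
\begin{proof}
We have $[s],[z]\le\epsilon$, $[\mu-1]\le C\epsilon$, and $[P_k]\le C$. Since $\partial_sq_k=t^2\mu^2P_k$, Lemma \ref{lem:rules} gives $[t^{-2}q_k]=[\mu^2P_k]_2\le C\epsilon$. Since $\partial_tq_k=\mu^2P_k-\dot R_k$, we have $[\partial_tq_k]\le C(\epsilon+\beta)$. The bounds on $X$ now follow from its definition.

They imply $[\mu X'-1]_{L^\infty}\le C\epsilon$. Hence the vector
\[
\xi=g(y-y')\big(\mu X(y)-\mu X(y')-(y-y')\big)
\]
satisfies $[\xi]_{L^\infty}\le C\epsilon$. The first identity in \eqref{eq:kernel} holds with
\[
1+h=\big(1+2g(y-y')(y-y')\cdot\xi+|\xi|^2\big)^{-1/2},
\]
and the second follows from $\nabla g(x)=-x\,g(x)^3$.
\end{proof}

\begin{lemma}[Bounds on the Coulomb terms]\label{lem:G}
We have $[t\cG]_1\le C[Jv]_1$ and, in model \textup{(HF)}, $[t\,U_{\kappa\iota}(\tau,\mu X)]_{L^\infty,1}\le C[Jv]_1$. In setting \textup{(I)} there are functions $\psi_n(t)$ such that, for $1\le n\le m$,
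\begin{equation}\label{eq:Gn}
\|\cG_{n,0}(t)\|_{\cB^*}\le C\|v_{n,0}(t)\|_\cB+\psi_n(t),\qquad\sum_{n=1}^m\sw_{n,0}\|\psi_n\|_{L^2(0,T)}\le C(\epsilon+\nu^2).
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:muX} and \eqref{eq:kernel}, $\cG$ is obtained from the expression of $G(R(t),v)$ by multiplying each kernel $g$ by a factor $1+h$ with $[h]_{L^\infty}\le C\epsilon$. In (HF) we use here that the phase of $\tilde u$ cancels in $\phi_\kappa^*\phi_\iota$, and we change variables in the convolution; the factors $\mu^2$ and $\det X'$ are included in $1+h$. Thus
\[
\cG=\cL(1+h;v)+\cT(1+h;v,v,v),
\]
where $h$ denotes the collection of these factors, $\cL$ and $\cT$ are real multilinear, and $\cT=0$ in (S). The first two wave functions in $\cT$ are those under the convolution. For $\|h\|_{L^\infty}\le1$, the Cauchy-Schwarz inequality gives
\begin{align}
\|\cL(h;w)\|&\le C\omega_1(w),&\|\cT(h;w_1,w_2,w_3)\|&\le C\omega_1(w_1)\|w_2\|\|w_3\|,\label{eq:multi1}\\
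\|\cL(h;w)\|_{\cB^*}&\le C\|w\|_\cB,&\|\cT(h;w_1,w_2,w_3)\|&\le C\|w_1\|_\cB\|w_2\|_\cB\|w_3\|.\label{eq:multi2}
\end{align}
In both bounds on $\cT$ the convolution is estimated in $L^\infty$. Since $[v]\le C$, the first two assertions follow from \eqref{eq:multi1} and \eqref{eq:hardy}.

In setting (I), write $v=u+(v-u)$ and expand. The terms that contain neither $h$ nor $v-u$ do not depend on $s$. The terms that do not contain $h$ and are linear in $v-u$ contribute $C\|v_{n,0}(t)\|_\cB$, by \eqref{eq:multi2} and \eqref{eq:energy}. Every other term contains $h$ or two factors $v-u$. By \eqref{eq:multi2}, $\cL$ and $\cT$ are bounded from $\cX$ and $\cX^3$ to $L^2\cB^*$. The sum of these other terms therefore has norm $[\,\cdot\,]_{L^2\cB^*}\le C(\epsilon+\nu^2)$.
\end{proof}

\begin{lemma}[Bounds on $Jv$]\label{lem:J}
In both settings, $[Jv]_1\le C(\epsilon^{1/2}+\nu)$. In setting \textup{(I)}, also
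\[
[\Gamma_jJv]_{L^2L^2,1}\le C\quad(1\le j\le d),\qquad[J^2v]_2\le C.
\]
\end{lemma}
\begin{proof}
By the chain rule,
\begin{equation}\label{eq:chain}
(J\tilde u)\circ X=\mathsf Jv,\quad\mathsf J=QJ+(X-Qy),\qquad
i(\partial_s\tilde u)\circ X=i\partial_sv-t^{-1}\partial_sX\cdot Q(J-y)v.
\end{equation}
The $j$th blocks of $X-Qy$ and of $\partial_sX$ vanish for $|y_j|\ge2L$, so all coefficients here are bounded. Changing variables in the quadratic form of $J^2$ gives $\fj\,(J^2\tilde u)\circ X=\mathsf J^*\fj\,\mathsf Jv$. Therefore \eqref{eq:second} becomes
\begin{equation}\label{eq:elliptic}
J^2v=J\cdot H_1+H_2+tH_3,
\end{equation}
where
\[
H_1=c_0Jv+c_1v,\qquad H_2=2i\,\fj\,\partial_sv+c_2\cdot Jv+c_3v,\qquad H_3=-2t\,\fj\,\cG,
\]
and $c_0=1-\fj\,Q^TQ$. The coefficients involve only $X-y$, $X'$ and $t^{-1}\partial_sX$. By Lemma \ref{lem:X}, $[c_0]\le C\epsilon$ and $[c_1]+[c_2]+[c_3]+[\fj]\le C$. These bounds hold in $C^1(\bR^{3d})$ in setting (I), and in $L^\infty(\bR^{3d})$ in setting (II).

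Apply \eqref{eq:ell1}, with $\lambda=\lambda_{n,l}$, to the Taylor coefficients of \eqref{eq:elliptic} with $0<n+l\le m-1$. Multiply by $\sw_{n,l}/\lambda_{n,l}$ and sum. This gives
\[
[Jv]_1\le\epsilon^{1/2}\|Ju\|+[H_1]_1+[v-u]+[H_2]_2+T[H_3]_2.
\]
By Lemma \ref{lem:rules}, $[\partial_sv]_2\le[v-u]\le\nu$. With Lemma \ref{lem:G} we obtain
\[
[H_1]_1+[H_2]_2+[H_3]_2\le C\epsilon^{1/2}[Jv]_1+C(\epsilon^{1/2}+\nu).
\]
The first term is absorbed for small $\epsilon$, which proves the first assertion.

In setting (I) we argue in the same way with \eqref{eq:ell2}, for $0\le n\le m-1$, and take $L^2$ norms in time. Multiplication by a $C^1$ function is bounded on $H^{1/2}$, so $\|\Gamma_j(cw)\|\le C\|c\|_{C^1}\|\Gamma_jw\|$. We know that $[\Gamma_jv]_{L^2L^2}$, $[Jv]_1$ and $[H_3]_1$ are bounded. Hence
\[
[\Gamma_jJv]_{L^2L^2,1}\le C\big([\Gamma_jH_1]_{L^2L^2,1}+[\Gamma_jH_2]_{L^2L^2,2}+1\big)\le C\epsilon^{1/2}[\Gamma_jJv]_{L^2L^2,1}+C.
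\]
Finally, the matrix $J\otimes Jw$ of all second order expressions satisfies $\|J\otimes Jw\|=\|J^2w\|$. Expanding $J\cdot H_1$ in \eqref{eq:elliptic}, we find $[J^2v]_2\le C\epsilon[J^2v]_2+C$.
\end{proof}

\begin{lemma}[Bounds on the nuclear velocities]\label{lem:beta}
In setting \textup{(I)}, $\beta\le C(\epsilon+\nu^2)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rules}, $\beta=\sum_k[\partial_sP_k]_2=\sum_k[\tau^2\ddot R_k(\tau)]_2$. We insert \eqref{eq:newton}. By \eqref{eq:muX} and \eqref{eq:kernel}, the electronic part of $\tau^2F_k$ at time $\tau$ is
\[
-Z_k\mu^2\sum_j\int_{\bR^{3d}}t^2g(y_j-R_k(t))^2\,h'(y_j,R_k(t))\,\fj\,|v|^2\,dy.
\]
By \eqref{eq:hardy} and Lemmas \ref{lem:rules} and \ref{lem:J}, its norm $[\,\cdot\,]_2$ is at most $C[Jv]_1^2\le C(\epsilon+\nu^2)$.

The other two terms are bounded in the norm $[\,\cdot\,]$, hence by $C\epsilon$ in the norm $[\,\cdot\,]_2$. Indeed, the repulsion between the nuclei is an analytic function of $R(t)+q$, and $[q]\le C\epsilon$. For $\gamma_k(\tau)$, we note that $(\tau-t)^n=s^n(t^2\mu)^n$ and $[s^n]\le\epsilon^n/n!$. Then \eqref{eq:hyp} gives $[\gamma_k(\tau)]\le\sum_nA_0^{n+1}(C\epsilon)^n\le C$.
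\end{proof}

\begin{lemma}[Bounds on the transformed wave function]\label{lem:nu}
In setting \textup{(I)}, $\nu\le C(\epsilon^{1/2}+\beta+\nu^2)$.
\end{lemma}
\begin{proof}
The chain rule gives $i\partial_tv=-\frac12(Q\nabla)\cdot(Q\nabla)v+i\partial_tX\cdot Q\nabla v+\cG$, that is,
\begin{equation}\label{eq:evol}
i\partial_tv+\tfrac12\Delta v=\cG+\sum_jS_j,\qquad S_j=\nabla_j\cdot\big(a(y_j)\,t\nabla_jv\big)+b(y_j)\cdot\nabla_jv,
\end{equation}
with $a=(1-Q^TQ)/2t$. The coefficients $a$ and $b$ are supported in $B_{2L}$ and vanish at $s=0$. By Lemma \ref{lem:X}, $[a]\le C\epsilon$ and $[b]\le C(\epsilon+\beta)$ in $C^1$.

For a function $c(y_j)$ supported in $B_{2L}$, both $(\Gamma_j^*)^{-1}\nabla_j(cw)$ and $(\Gamma_j^*)^{-1}c\nabla_jw$ have norm at most $C\|c\|_{C^1}\|\Gamma_jw\|$. We write $it\nabla_jv=J_jv-y_jv$ and use Lemma \ref{lem:rules}(c) for the term with $J_jv$. With all norms of wave functions taken in $L^2L^2$, Lemma \ref{lem:J} gives
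\begin{equation}\label{eq:source}
[(\Gamma_j^*)^{-1}S_j]\le C\epsilon^{-1/2}[a]\,[\Gamma_jJv]_1+C([a]+[b])[\Gamma_jv]\le C(\epsilon^{1/2}+\beta).
\end{equation}
At $t=0$ we have $v=e^{-is|y|^2/2}\uin$. Since $\||y|^{2n}\uin\|\le Ca_0^{-2n}(2n)!$,
\begin{equation}\label{eq:data}
[v|_{t=0}-\uin]\le C\sum_{n\ge1}\frac{(2n)!}{n!^2}\Big(\frac\epsilon{2a_0^2}\Big)^n\le C\epsilon.
\end{equation}
Apply Proposition \ref{prop:linear} to the coefficient of $s^n$ in \eqref{eq:evol}, for $1\le n\le m$. Multiply by $\sw_{n,0}$, sum, and use \eqref{eq:Gn}, \eqref{eq:source} and \eqref{eq:data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We say that $h(s,z)$ is \emph{controlled} in $E$ if
\[
\|\partial_s^n\partial_z^lh(0,0)\|_E\le A^{n+l+1}n!^2\,l!\qquad\text{for all }n,l,
\]
with $A$ independent of $\delta$, $t\in[t_0,T]$ and $\theta$. By \eqref{eq:norms}, this is equivalent to a bound on one of the norms $[h]_{E,p}$ for one fixed $\epsilon$, uniform in $m$, $\delta$, $t$ and $\theta$. Products and $s$-derivatives of controlled functions are controlled. The value of $A$ may change from line to line.

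\textbf{Closing the bootstrap.}
In setting (I), Lemmas \ref{lem:beta} and \ref{lem:nu} give a constant $C_1\ge1$ such that, for $\epsilon\le\epsilon_0$,
\[
\nu+\beta\le1\quad\Longrightarrow\quad\nu+\beta\le C_1\big(\epsilon^{1/2}+(\nu+\beta)^2\big).
\]
For fixed $m$ and $\delta$, $\nu+\beta$ is a polynomial in $\epsilon$ that vanishes at $0$. It cannot take the value $1/(2C_1)$ while $\epsilon\le\epsilon_0$ and $\epsilon^{1/2}<1/(4C_1^2)$. In this range, which does not depend on $m$ or $\delta$, we therefore have
\begin{equation}\label{eq:closed}
\nu+\beta\le2C_1\epsilon^{1/2}.
\end{equation}
In setting (II), suppose that $\nu\le1$. We have $\partial_zv=-it^{-1}\partial_zX\cdot Q(J-y)v$, so $[\partial_zv]_1\le C$ by Lemma \ref{lem:J}. Then \eqref{eq:closed} and Lemma \ref{lem:rules} give
\[
\nu\le[v|_{z=0}-u]+\epsilon^{1/2}[\partial_zv]_1\le C\epsilon^{1/2}.
\]
By continuity in $\epsilon$ again, $\nu\le1$ holds for all $\epsilon$ below a fixed threshold.

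Thus $P_k$ is controlled, and $v$ is controlled in $L^2$. For $\theta=0$, Lemmas \ref{lem:G} and \ref{lem:J} show that $Jv$ and $J\otimes Jv$ are controlled in $L^2$, and that $U_{\kappa\iota}(\tau,\mu X)$ is controlled in $L^\infty$. The term of order zero in $[J^2v]_2$ gives
\begin{equation}\label{eq:J2}
\sup_{0<t\le T}\|J^2u\|\le C.
\end{equation}
The substitution $s=1/t-1/\tau$ is analytic near $\tau=t$, uniformly for $t\ge t_0$. It therefore turns bounds $A^{n+1}n!^2$ on derivatives in $s$ into bounds of the same form on derivatives in $\tau$. Applied to $P_k$, this proves \eqref{eq:R}.

\textbf{Analytic estimates with a crude weight.}
For $y\in B_L$, in (HF) and in both models respectively,
\begin{equation}\label{eq:back}
u(\tau,\mu X(y))=\mu^{-3/2}e^{is\mu|X(y)|^2/2}v(y),\qquad
\rho_j(\tau,\mu X(y))=\frac{\int(\fj|v|^2)|_{y_j=y}\,d\hat y_j}{\mu^3\det X'(y)}.
\end{equation}
Hence $f(\tau,\mu X)$ is controlled in $L^1(B_L)$.

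Fix $t\ge t_0$ and $|x_0|\le L-1$ with $r=r(t,x_0)>0$. Take $\theta(y)=r\,\theta_0((y-x_0)/r)\,e$, where $|e|\le1$ and $\theta_0\in C_c^\infty(B_{1/2})$ is a fixed function equal to $1$ on $B_{1/4}$. The $C^1$ norm of $\theta$ is bounded independently of $r$. We use two choices of $\chi$. If $|x_0-R_k(t)|\le2D$, we may take $\chi=1$ on $B_{3D}$. If $r=D$, we may take $\chi$ supported in $B_{D/2}$. By \eqref{eq:muX}, on $B_{r/4}(x_0)$ the function $f(\tau,\mu X(y))$ is then equal to
\[
f\big(\tau,\,y+R_k(\tau)-R_k(t)+zre\big)\qquad\text{or}\qquad f(\tau,\,y+zre),
\]
respectively. With the corresponding meaning of $\cD$, it follows that
\[
\|\cD^n(re\cdot\nabla)^lf\|_{L^1(B_{r/4}(x_0))}\le A^{n+l+1}n!^2\,l!.
\]
Polarization bounds all derivatives of order $l$ by the directional ones, at the cost of a factor $l^l/l!$. The scaled imbedding of $W^{4,1}$ in $L^\infty$ then gives
\begin{equation}\label{eq:crude}
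\|\cD^n\partial^\alpha f\|_{L^\infty(B_{r/4}(x_0))}\le r^{-3-\am}A^{n+\am+1}n!^2\,\am!.
\end{equation}
This proves \eqref{eq:main} where $r=D$.

\textbf{The weight at the nuclei.}
Let $\theta=0$ and $\chi=1$ on $B_{3D}$. Fix $j$, and let $Y^p=L^p(B_L;L^2(d\hat y_j))$, with $y_j\in B_L$. Since $it\nabla_j=J_j-y_j$, the Sobolev imbeddings in $y_j$ show that $v$ and $\partial_sv$ are controlled in $Y^\infty$, and that $Jv$ is controlled in $Y^6$.

Apart from the attraction of the $j$th variable by the nuclei, all terms of $\cG$ are controlled in $Y^6$. In (S) this follows from \eqref{eq:hardy} in the variables $\hat y_j$, for fixed $y_j$. In (HF) it follows from the bound on $U_{\kappa\iota}$. By \eqref{eq:second} and \eqref{eq:chain}, the functions
\[
\widetilde{Ju}\circ X\qquad\text{and}\qquad\widetilde{J^2u}\circ X+2\tau^2V_{R(\tau)}(\mu X(y_j))\,v
\]
are controlled in $Y^6$. We now use, at time $\tau$, the identities
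\[
t^2\Delta u=-J^2u+2x\cdot Ju+(3it-|x|^2)u\quad(d=1),\qquad t^2\Delta|u|^2=2|Ju|^2-2\re(u^*J^2u).
\]
Integrated over $\hat x_j$, the second one gives $t^2\Delta\rho_j$. Changing variables as in \eqref{eq:back}, we conclude that
\begin{equation}\label{eq:laplace}
(\Delta f-2\sigma V_Rf)(\tau,\mu X)\quad\text{is controlled in }L^3(B_L).
\end{equation}
Also, $f(\tau,\mu X)$ is controlled in $L^\infty(B_L)$. By \eqref{eq:kernel}, $V_{R(\tau)}(\mu X)$ is controlled in $L^p(B_L)$ for every $p<3$. On $B_{3D}(R_k(t))$ the map $\mu X$ is a translation, so on this ball
\[
\|\cD^nf\|_{L^\infty}+\|\Delta\cD^nf\|_{L^p}\le A^{n+1}n!^2.
\]
Interior $W^{2,p}$ estimates give, for every $\eta'\in(0,1)$,
\begin{equation}\label{eq:holder}
\|\cD^nf\|_{C^{0,\eta'}(B_{2D}(R_k(t)))}\le A^{n+1}n!^2.
\end{equation}
This contains \eqref{eq:main} for $\alpha=0$. For $\alpha\ne0$ and $r=|x_0-R_k(t)|<D$, apply Lemma \ref{lem:interp} to
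\[
\xi\mapsto\cD^nf(t,x_0+r\xi/4)-\cD^nf(t,R_k(t)).
\]
By \eqref{eq:crude} and \eqref{eq:holder} we may take $K_0=A^{n+1}n!^2r^{\eta'}$ and $K_1=A^{n+1}n!^2r^{-3}$. Choosing $\eta'$ and $\vartheta$ such that $(1-\vartheta)\eta'-3\vartheta\ge\eta$, we obtain \eqref{eq:main}.

\textbf{Removing the regularization.}
We restore the index $\delta$. By \eqref{eq:energy}, $u_\delta(t)$ stays in a compact subset of $L^2$, $\partial_tu_\delta$ is bounded in $H^{-1}$, and $\ddot R_\delta$ is bounded. Along a subsequence, $u_\delta\to u$ in $C([0,T];L^2)$ and $R_\delta\to R$ in $C^1$. The limit satisfies \eqref{eq:energy} and \eqref{eq:J2}. From $\|Jw\|^2\le\|w\|\|J^2w\|$ and \eqref{eq:hardy}, we get $\omega_1(u_\delta-u)\to0$ at every $t>0$. So the Coulomb terms converge in $L^2$ and the forces converge, at every $t>0$ and boundedly. Hence $(u,R)$ is a finite energy solution.

If the limiting nuclei stay $8D$ apart, the regularized ones stay $7D$ apart for small $\delta$, so the previous steps apply with this $D$. The bounds \eqref{eq:R}, \eqref{eq:main}, \eqref{eq:crude} and \eqref{eq:holder} pass to the limit by the Arzel\`a-Ascoli theorem, applied near a nucleus in the coordinate $x-R_{\delta,k}(t)$. In (HF) the potentials $U_{\kappa\iota}$ converge uniformly, and we also obtain
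\begin{equation}\label{eq:U}
\|\cD^nU_{\kappa\iota}\|_{L^\infty(B_D(R_k(t)))}\le A^{n+1}n!^2.
\end{equation}
From \eqref{eq:laplace} at $s=0$, the function $\Delta f+2\sigma Z_k|x-R_k|^{-1}f$ is in $L^3$ near $R_k$. The integral of an $L^3$ function over a ball of radius $\varrho$ is $o(\varrho^2)$. Since $f$ is continuous,
\[
4\pi\varrho^2\,\partial_\varrho\bar f_k=\int_{B_\varrho(R_k)}\Delta f=-4\pi\sigma Z_k\varrho^2f(t,R_k)+o(\varrho^2),
\]
which is \eqref{eq:cusp}.

\textbf{Uniqueness.}
Let $(u^\circ,R^\circ)$ be any finite energy solution with the same data. Suppose that it agrees with $(u,R)$ on $[0,t_1]$, where $0\le t_1<T$, and let $I$ be a short interval starting at $t_1$. On $I$, set
\[
q=R-R^\circ,\qquad X(y)=y+\sum_k\chi(y-R_k^\circ)q_k,\qquad w=u\circ X-u^\circ,
\]
\[
b_I=\|\ddot q\|_{L^2(I)},\qquad\Omega_I=\|w\|_{L^\infty(I;L^2)}+\|\omega_1(w)\|_{L^2(I)}.
\]
Both $b_I$ and $\Omega_I$ are finite, $X(R_k^\circ)=R_k$, $|\dot q|\le|I|^{1/2}b_I$, and $|q|\le(t-t_1)^{3/2}b_I$. The map $X$ changes the Coulomb kernels and their gradients by relative errors $O(|q|)$. It changes $\Delta_j$ by terms with coefficients $O(|q|)$, supported where $y_j$ is bounded. On that region, $\|\nabla_j^2(u\circ X)\|\le Ct^{-2}$ by \eqref{eq:J2}. Together with \eqref{eq:multi1} and \eqref{eq:newton}, this gives
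\[
\|i\partial_tw+\tfrac12\Delta w\|\le C\big(t^{-2}|q|+|\dot q|+\|w\|+\omega_1(w)\big),\qquad|\ddot q|\le C\big(|q|+\omega_1(w)\big).
\]
We have $\int_It^{-2}(t-t_1)^{3/2}dt\le2|I|^{1/2}$. Duhamel's formula and \eqref{eq:strichartz} therefore yield
\[
\Omega_I\le C|I|^{1/2}(b_I+\Omega_I),\qquad b_I\le C|I|^2b_I+C\Omega_I.
\]
For short $I$ both quantities vanish. Hence the two solutions agree on $[0,T]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

As in the stationary case \cite{FHHS09}, we use the Kustaanheimo-Stiefel map $\cK:\bR^4\to\bR^3$. Its components are harmonic quadratic polynomials, $|\cK(y)|=|y|^2$, and $\cK'\cK'^T=4|y|^2$. Consequently,
\[
\Delta(w\circ\cK)=4|y|^2(\Delta w)\circ\cK,\qquad\cK'\,\nabla(w\circ\cK)=4|y|^2(\nabla w)\circ\cK.
\]
It is shown in \cite[Section 4]{FHHS09} that if $w\circ\cK$ is real analytic near $0\in\bR^4$, then $w=w^{(1)}+|x|w^{(2)}$ near $0\in\bR^3$, with $w^{(1)}$ and $w^{(2)}$ real analytic.

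Let $W(t,y)$ be the vector of the real and imaginary parts of $u$ and of all $U_{\kappa\iota}$, evaluated at $(t,R_k(t)+\cK(y))$, for $|y|^2<D$ and $t\ge t_0$. It suffices to prove that $W$ is analytic in $y$ near $0$. By \eqref{eq:main} and \eqref{eq:U}, $|\partial_t^nW|\le A^{n+1}n!^2$. Equation \eqref{eq:el} and $-\Delta U_{\kappa\iota}=4\pi\phi_\kappa^*\phi_\iota$ give, for $y\ne0$,
\begin{equation}\label{eq:KS}
\Delta W=c_0\partial_tW+c_1\cdot\nabla W+c_2W+|y|^2c_3(W,W),
\end{equation}
where $c_3$ is a constant bilinear map. The factor $4|y|^2$ has canceled the Coulomb singularity. The coefficients are thus analytic functions of $y$, $R(t)$ and $\dot R(t)$. Since $W$ and $\partial_tW$ are bounded, cutting off a test function at distance $\varrho$ from the origin produces an error $O(\varrho^2)$. So \eqref{eq:KS} holds across $y=0$. Elliptic regularity, applied simultaneously to all $\partial_t^nW$, shows that $W$ is smooth.

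Fix $t$, a unit vector $e\in\bR^4$ and $\varrho^2<D$, and let $\sd(y)=\varrho-|y|$. For a function $w$, set $\widehat w(s,z)=w(t+s,y+z\,\sd(y)e)$. Its Taylor coefficients are $\sd^l\partial_t^n\partial_e^lw/(n!\,l!)$, and we measure them in $L^\infty(B_\varrho)$. By \eqref{eq:R} and the bounds on $\partial_t^nW$, there is $C_2$ such that $[\widehat W|_{z=0}]$ and the norms $[\widehat c_0],[\widehat c_1],[\widehat c_2]$ are at most $C_2$, for all $m$ and all small $\epsilon$.

On a ball of radius $h$, the interior gradient estimate bounds $|\nabla w|$ at the center by $C(h^{-1}\sup|w|+h\sup|\Delta w|)$. Apply it to $\partial_t^n\partial_e^lW$ at $y$, with $h=\sd(y)/\lambda_{n,l}$. Since $(1-1/\lambda_{n,l})^{-l-2}\le C$,
\[
[\sd\,\widehat{\nabla W}]_1\le C\big([\widehat W]+[\sd^2\widehat{\Delta W}]_2\big).
\]
Suppose that $[\widehat W]\le C_2+1$. We have $\widehat{\partial_tW}=\partial_s\widehat W$, so \eqref{eq:KS} and Lemma \ref{lem:rules} give $[\sd^2\widehat{\Delta W}]_2\le C+C\epsilon^{1/2}[\sd\,\widehat{\nabla W}]_1$. Hence $[\sd\,\widehat{\nabla W}]_1\le C$. Since $\partial_z\widehat W=\sd\,e\cdot\widehat{\nabla W}$, it follows that $[\widehat W]\le C_2+C\epsilon^{1/2}$. By continuity in $\epsilon$, the bound $[\widehat W]\le C_2+1$ holds for one $\epsilon>0$ and all $m$ and $e$. In particular $|\partial_e^lW|\le C(\epsilon\sd)^{-l}l!$, so $W(t,\cdot)$ is analytic in $B_\varrho$.\qed

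\subsection{Proofs of Corollary \ref{cor:hp} and Proposition \ref{prop:sharp}}

\begin{proof}[Proof of Corollary \ref{cor:hp}]
Take $\eta=1/2$ and $c=1/(8A)$, where $A$ is large enough for \eqref{eq:main} and \eqref{eq:holder}. Divide $\Omega\setminus2^{-p}\Omega$ into $p$ dyadic layers, and each layer into a bounded number of cubes whose diameter is at most $c$ times their distance from $0$. Divide $[t_0,T]$ into $O(p)$ intervals of length at most $c/p$. On each of the $O(p^2)$ cells, use the Taylor polynomial of total degree $p-1$ in $(t,\xi)$. By \eqref{eq:main}, the error is at most
\[
\sum_{n+\am=p}A^{p+1}\,n!\,\frac{\am!}{\alpha!}\Big(\frac cp\Big)^nc^{\am}\le A(4Ac)^p=A2^{-p}.
\]
On $2^{-p}\Omega$, use the Taylor polynomials in time of $f(t,R_k(t))$. By \eqref{eq:holder}, the error there is $O(2^{-p/2})$. Each polynomial has $O(p^4)$ coefficients. At a fixed time there are $O(p)$ cells, with $O(p^3)$ coefficients each.
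\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
For $N=1$ both models reduce to $i\partial_tu=Hu$, where $H=-\frac12\Delta+V_R$ has domain $H^2$. Let $\Lambda=(H+c)^{1/2}$, with $c$ so large that $H+c\ge0$. For an even function $\psi$ with integrable Fourier transform $\hat\psi$,
\[
\psi(\Lambda)h=\frac1{2\pi}\int_\bR\hat\psi(s)\cos(s\Lambda)h\,ds.
\]
By finite speed of propagation, $\cos(s\Lambda)h$ is supported within distance $|s|$ of the support of $h$. So, at distance more than $\varrho$ from that support, $\psi(\Lambda)h$ has $L^2$ norm at most $\|h\|\int_{|s|>\varrho}|\hat\psi|$.

(1) Let $\psi(\lambda)=\exp(i\lambda^2-\langle\lambda\rangle)$. It is holomorphic and decays exponentially in the strip $|\im\lambda|\le1/4$, so $\hat\psi$ decays exponentially. Let $h\in L^2\setminus H^2$ have compact support. Then $\uin=\psi(\Lambda)h$ satisfies \eqref{eq:hyp}. At $t=1$, the $n$th derivative of $e^{-ict}\langle h,u(t)\rangle$ has modulus $\langle h,\Lambda^{2n}e^{-\langle\Lambda\rangle}h\rangle$. If this were bounded by $A^{n+1}n!^\varsigma$ with $\varsigma<2$, summation would give $\langle h,\cosh(2\Lambda)e^{-\langle\Lambda\rangle}h\rangle<\infty$. This implies $h\in H^2$, a contradiction.

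(2) Let $h\in C_c^\infty$ be nonzero and vanish near the nuclei, and let $\uin=e^{i\Lambda^2}h$. For every $n\ge2$ we have $\uin=\psi_n(\Lambda)(1+\Lambda^2)^nh$, where $\psi_n(\lambda)=e^{i\lambda^2}(1+\lambda^2)^{-n}$. The function $(1+\Lambda^2)^nh$ has compact support, and $\hat\psi_n(s)=O(|s|^{-n})$. Hence $\uin$ has all moments. But $u(1)=e^{ic}h$ is not analytic.
\end{proof}

\appendix
\section{Technical tools}\label{app}

\subsection{Norms on Taylor series}

In the next lemma, a product is any bilinear map of norm at most one between normed spaces.

\begin{lemma}\label{lem:rules}
The norms \eqref{eq:norms} have the following properties.
\begin{itemize}
\item[(a)] $[hh']_p\le[h][h']_p$, \ $[hh']_2\le[h]_1[h']_1$, \ and $[h]_{p+1}\le\epsilon^{1/2}[h]_p$.
\item[(b)] $[\partial_sh]_2=[h-h|_{s=0}]$ \ and \ $[h-h|_{z=0}]\le\epsilon^{1/2}[\partial_zh]_1$.
\item[(c)] If $h$ and $h'$ do not depend on $z$ and $h|_{s=0}=0$, then $[hh']\le\epsilon^{-1/2}[h][h']_1$.
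\end{itemize}
\end{lemma}
\begin{proof}
Vandermonde's identity gives $\binom{n+n'}n\binom{l+l'}l\le\binom{n+l+n'+l'}{n+l}$, and therefore $\sw_{n+n',l+l'}\le\sw_{n,l}\sw_{n',l'}$. Since $\lambda_{n,l}\ge\epsilon^{-1/2}$ increases with $n+l$, (a) follows. Part (b) follows from
\[
\sw_{n+1,l}=(n+1)\lambda_{n,l}^{-2}\,\sw_{n,l},\qquad\sw_{n,l+1}=(l+1)^2\lambda_{n,l}^{-2}\,\sw_{n,l}\le\epsilon^{1/2}(l+1)\lambda_{n,l}^{-1}\,\sw_{n,l}.
\]
For (c), note that $\sw_{n,0}=\epsilon^n/n!$ and that $\binom{n+n'}{n'}\ge n'+1=\epsilon^{1/2}\lambda_{n',0}$ when $n\ge1$.
\end{proof}

\subsection{A linear smoothing estimate}

Let $E(t)=e^{it\Delta/2}$. We use three known results. The first two concern $\bR^3$, with $\Gamma=(1-\Delta)^{1/4}\langle x\rangle^{-1}$.
\begin{itemize}
\item The endpoint Strichartz estimate holds in its Lorentz space form $\|E(t)w\|_{L^2L^{6,2}}\le C\|w\|$; see \cite[Theorem 10.1]{KT}.
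\item The operator $\Gamma$ is supersmooth for the Laplacian \cite{KY}, that is, $\Gamma(-\Delta-\lambda)^{-1}\Gamma^*$ is bounded uniformly in $\lambda\notin\bR$. By Plancherel's theorem in time, this gives
\begin{equation}\label{eq:KY}
\|\Gamma E(t)w\|_{L^2L^2}\le C\|w\|,\qquad\Big\|\Gamma\int_0^tE(t-t')\Gamma^*h(t')\,dt'\Big\|_{L^2L^2}\le C\|h\|_{L^2L^2}.
\end{equation}
\item An integral operator in time that is bounded from $L^p$ to $L^{p'}$, where $p<p'$ and the functions take values in Banach spaces, stays bounded when its kernel is restricted to $t'<t$ \cite{CK}.
\end{itemize}
The free evolution in $\hat x_j$ is unitary and commutes with operators acting on $x_j$. By Fubini's theorem, \eqref{eq:KY} thus holds in $\bR^{3d}$ with $\Gamma=\Gamma_j$. In $\bR^3$ we have $\||x-\xi|^{-1}w\|\le C\|w\|_{L^{6,2}}$, uniformly in $\xi$. The same argument, preceded by an orthogonal change of variables for the pair terms, therefore gives in $\bR^{3d}$
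\begin{equation}\label{eq:strichartz}
\|\omega_1(E(t)w)\|_{L^2(0,T)}\le C\|w\|.
\end{equation}

\begin{proposition}\label{prop:linear}
Let $w$ be smooth on $[0,T]$ with values in the Schwartz space, and suppose that
\[
i\partial_tw+\tfrac12\Delta w=F+\sum_j\Gamma_j^*h_j,\qquad\|F(t)\|_{\cB^*}\le K\|w(t)\|_\cB+\psi(t).
\]
Then, with $C$ depending only on $K$, $T$ and $d$,
\[
\|w\|_\cX\le C\Big(\|w(0)\|+\|\psi\|_{L^2(0,T)}+\sum_j\|h_j\|_{L^2L^2}\Big).
\]
\end{proposition}
\begin{proof}
We first show that
\begin{equation}\label{eq:free}
\|w\|_\cX\le C\Big(\|w(0)\|+\|F\|_{L^{4/3}\cB^*}+\sum_j\|h_j\|_{L^2L^2}\Big).
\end{equation}
Since $\omega_{1/2}(w)^2\le C\|w\|\omega_1(w)$, estimates \eqref{eq:KY} and \eqref{eq:strichartz} show that the free evolution maps $L^2$ to $\cX$. By duality and \cite{CK}, this bounds all terms of Duhamel's formula, except for $\|\Gamma_{j'}w\|_{L^2L^2}$ when
\[
w(t)=\int_0^tE(t-t')\Gamma_j^*h_j(t')\,dt'.
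\]
For $j'=j$ the required bound is \eqref{eq:KY}. For $j'\ne j$, let
\[
\Theta(t)=\int_t^TE(t-t')\Gamma_{j'}^*\Gamma_{j'}E(t'-t)\,dt'.
\]
This operator is uniformly bounded by \eqref{eq:KY}. It acts on $x_{j'}$ only, so it commutes with $\Gamma_j$. The function $\langle w,\Theta w\rangle$ vanishes at $0$ and at $T$. Integrating its derivative, we find
\[
\|\Gamma_{j'}w\|_{L^2L^2}^2=2\re\int_0^T\langle\Theta\,\Gamma_jw,h_j\rangle\,dt\le C\|h_j\|_{L^2L^2}^2.
\]
This proves \eqref{eq:free}, with the same constant on every subinterval $I$. On $I$, the norm of $F$ in \eqref{eq:free} is at most $K|I|^{1/2}\|w\|_{L^4(I;\cB)}+C\|\psi\|_{L^2}$. For short $I$ the first term is absorbed, and finitely many such intervals cover $[0,T]$.
\end{proof}

\subsection{Elliptic estimates}

\begin{lemma}
Let $0<t\le T$ and $\lambda\ge1$. If $J^2w=J\cdot H_1+H_2+tH_3$, with all functions in the Schwartz space, then
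\begin{align}
\|Jw\|&\le\|H_1\|+\lambda\|w\|+\lambda^{-1}\|H_2+tH_3\|,\label{eq:ell1}\\
\|\Gamma_jJw\|&\le C\big(\|\Gamma_jH_1\|+\lambda\|\Gamma_jw\|+\lambda^{-1}\|\Gamma_jH_2\|+\|H_3\|+\|Jw\|+\|w\|\big),\label{eq:ell2}
\end{align}
where $C$ depends only on $T$ and $d$.
\end{lemma}
\begin{proof}
Pairing the equation with $w$ gives $\|Jw\|^2\le\|H_1\|\|Jw\|+\|H_2+tH_3\|\|w\|$, which implies \eqref{eq:ell1}.

Write $\Gamma=\Gamma_j$ and $\Lambda=(1-\Delta_j)^{1/4}$. Only $J_j$ fails to commute with $\Gamma$, and
\[
J_j\Gamma-\Gamma J_j=\big((x_j\Lambda-\Lambda x_j)\Lambda^{-1}-it\,\Lambda\,x_j\langle x_j\rangle^{-2}\Lambda^{-1}\big)\Gamma.
\]
The operator in parentheses is bounded. Taking adjoints as well, we get $J\Gamma^*\Gamma=\Gamma^*\Gamma J+\Gamma^*B\,\Gamma$ with $\|B\|\le C$. Furthermore, $it\nabla_j=J_j-x_j$ gives $t\|\Gamma^*\Gamma w\|\le C(\|Jw\|+\|w\|)$. Pairing the equation with $\Gamma^*\Gamma w$, we obtain
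\begin{multline*}
\|\Gamma Jw\|^2\le C\|\Gamma Jw\|\|\Gamma w\|+\|\Gamma H_1\|\big(\|\Gamma Jw\|+C\|\Gamma w\|\big)\\
+\|\Gamma H_2\|\|\Gamma w\|+C\|H_3\|\big(\|Jw\|+\|w\|\big).
\end{multline*}
Young's inequality yields \eqref{eq:ell2}.
\end{proof}

\subsection{An interpolation estimate}

\begin{lemma}\label{lem:interp}
Let $A\ge1$ and $\vartheta\in(0,1)$. There exists $A'$ with the following property. If $w$ is smooth on $B_1\subset\bR^3$, $|w|\le K_0\le K_1$, and $|\partial^\alpha w|\le K_1A^{\am}\am!$ for all $\alpha$, then
\[
|\partial^\alpha w(0)|\le K_0^{1-\vartheta}K_1^{\vartheta}\,(A')^{\am+1}\am!\qquad\text{for all }\alpha.
\]
\end{lemma}
\begin{proof}
Let $c=1/(6A)$. Taylor's series extends $w$ holomorphically to the points $\xi+i\xi'$ with $|\xi|<1$ and $|\xi'|<c$, where $|w|\le2K_1$. For $|\xi|<1/2$ and a real unit vector $e$, consider $z\mapsto w(\xi+ze)$ on the half disc $|z|<c$, $\im z>0$. It is bounded by $K_0$ on the diameter. The harmonic measure of the arc, seen from $i\varrho$, is at most $\vartheta$ for $\varrho$ below a threshold that depends only on $A$ and $\vartheta$. By the two constants theorem, $|w|\le2K_0^{1-\vartheta}K_1^\vartheta$ in a fixed complex neighborhood of $0$. Cauchy's estimates conclude the proof.
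\end{proof}

\end{document}
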